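\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{claim}{}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\newcommand\ot{\otimes}
\newcommand\pt{\mathbin{\hat\otimes}}
\newcommand\tr{\operatorname{Tr}}
\newcommand\re{\operatorname{Re}}
\newcommand\ii{{\rm i}}
\newcommand\E{\mathbb E}
\newcommand\R{\mathbb R}
\newcommand\V{\mathcal V}
\newcommand\W{\mathcal W}
\newcommand\F{\mathcal F}
\newcommand\T{\mathcal T}

\begin{document}

\title{Phase criteria for separability of multi-qubit states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Kye proved that a three-qubit {\sf X}-state with a common anti-diagonal magnitude $r$ is separable exactly when a number $\Delta$, determined by the diagonal, is at least $r\sqrt{1+|\sin\phi/2|}$, where $\phi$ is the phase difference. We extend this theorem to $n$ qubits. When the phases are assembled along a triangulated $n$-gon, the exact threshold is the product of the three-qubit factors. For every $n\ge3$, we also give a semidefinite criterion which is necessary for all states, and sufficient on an open set of {\sf X}-states where the partial transpose criterion is not. Finally, we encode an arbitrary multipartite state in the phases of an {\sf X}-state with scalar diagonal and a common anti-diagonal magnitude, so that one is separable if and only if the other is.
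\end{abstract}

\maketitle

\section{Introduction}

Deciding whether a mixed state is entangled is a basic problem of quantum information theory \cite{horo}. Separable states have positive partial transposes (PPT) \cite{peres}, but for three or more qubits this condition is not sufficient. Throughout, separable means fully separable. Much of our exact knowledge beyond the PPT condition concerns {\sf X}-states, whose nonzero entries lie on the diagonal and the anti-diagonal. See \cite{guhne,HK-GHZ,kay} for the Greenberger-Horne-Zeilinger (GHZ) diagonal states of three qubits.

We label the product basis of $n$ qubits by $s\in\{\pm1\}^n$, with $+1$ for $|0\ran$ and $-1$ for $|1\ran$. Let $\V_n$ be the real vector space of complex functions $c$ on $\{\pm1\}^n$ with $c(-s)=\overline{c(s)}$. The {\sf X}-part $X(a,c)$ of a state $\varrho$ has the entries
$$
a(s)=\lan s|\varrho|s\ran,\qquad c(s)=\lan s|\varrho|{-s}\ran ,
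$$
and zeros elsewhere. We do not normalize {\sf X}-states. The functions $e_\theta(s)=e^{\ii\theta\cdot s}$ with $\theta\in\R^n$ will be called {\sl local phases}. Put $r_\varrho=\min_s|c(s)|$ and
$$
\begin{aligned}
\Delta_\varrho&=\inf\Big\{\sum_s a(s)b(s):\ b\ge0,\ \inf_{x\in\R^n}\sum_s b(s)e^{x\cdot s}=1\Big\},\\
\|c\|'&=\min\Big\{\sum_l\lambda_l:\ c=\sum_l\lambda_le_{\theta_l},\ \lambda_l\ge0\Big\}.
\end{aligned}
$$
The second number is the dual of the norm $u\mapsto\max_\theta\sum_su(s)e_\theta(s)$ on $\V_n$. Ha, Han and Kye \cite[Theorems 4.4, 4.5, Corollary 4.6]{HHK} proved that every separable state satisfies
\begin{equation}\label{HHK}
\Delta_\varrho\ge\|c\|',
\end{equation}
that an {\sf X}-state satisfying (\ref{HHK}) is separable, and that $\Delta_\varrho=\min_sa(s)$ if $a(s)=a(-s)$ for all $s$. These are the only results on separability that we quote.

The difficulty lies in evaluating $\|c\|'$. The main theorem of Han and Kye \cite{HK} says that a separable three-qubit state satisfies
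\begin{equation}\label{HK}
\Delta_\varrho\ge r_\varrho\sqrt{1+|\sin\phi/2|},
\end{equation}
where $\phi$ is the argument of $c({+}{+}{+})c({+}{-}{-})/c({+}{+}{-})c({+}{-}{+})$. They also showed that (\ref{HK}) is sufficient for {\sf X}-states with $|c|$ constant, and asked for a calculable characterization for more qubits. Chen, Han and Kye \cite{CHK} proved the three-qubit case of (\ref{HHK}), and computed the norm in further three-qubit cases. For $n\ge4$, exact answers are known for special families, such as states of half rank \cite{HHK} and highly symmetric GHZ diagonal states of four qubits \cite{CJ}. Recently Qian and Zhang \cite[Proposition 40]{QZ} evaluated (\ref{HHK}) for a family of $n$-qubit GHZ diagonal states, with the white noise threshold $1-2^{1-n/2}$.

To state our extension of (\ref{HK}), place the qubits in order at the vertices of a convex $n$-gon. Let $\T$ be a triangulation by non-crossing diagonals, so that $\T$ has $n-2$ triangles. Write $\chi_A(s)=\prod_{j\in A}s_j$. We say that $c$ has {\sl triangulated phases} if
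\begin{equation}\label{tri}
c=|c|\,e_\alpha\exp\Big(\frac\ii4\sum_{\tau\in\T}\phi_\tau\chi_\tau\Big),\qquad \alpha\in\R^n,\quad 0\le\phi_\tau\le2\pi .
\end{equation}
Every $c\in\V_3$ has this form, with $\phi_\tau=\phi$. We show that an {\sf X}-state with triangulated phases and a common magnitude is separable if and only if
\begin{equation}\label{main}
\Delta_\varrho\ge r_\varrho\prod_{\tau\in\T}\sqrt{1+|\sin\phi_\tau/2|}.
\end{equation}
For arbitrary magnitudes, (\ref{main}) is necessary for separability when $\sum_\tau|\phi_\tau-\pi|\le2\pi$, and this restriction is sharp. The case $n=3$ is the theorem of \cite{HK}. When every $\phi_\tau$ is $\pi$, the product is $2^{(n-2)/2}$. This is the threshold found in \cite{QZ}, and we claim no novelty for that endpoint.

The special form (\ref{tri}) can be relaxed. We evaluate $\|c\|'$ in closed form on a cone of codimension $2n$ in $\V_n$. We then show that one semidefinite program of order $2^{n-1}+1$ computes $\|c\|'$ on an {\sl open} subset of $\V_n$. This subset contains every nonzero $c$ of the form (\ref{tri}) with a common magnitude and $0<\phi_\tau<2\pi$. So all the magnitudes and phases may be perturbed independently, and the criterion remains necessary and sufficient. To our knowledge, no calculable criterion for $n\ge4$ was known to be exact on an open set where it is stronger than the PPT condition.

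Our last result concerns states which are not {\sf X}-shaped, for which (\ref{HHK}) is only necessary. We show that the phase criterion detects {\sl every} entangled state after an explicit encoding. A state of $q$ qubits is encoded in the phases of an {\sf X}-state of $8q+7$ qubits, and arbitrary local dimensions are allowed as well.

Section 2 contains the necessary criteria, and Section 3 the separable states which attain them. We prove (\ref{main}) in Section 4, treat open sets in Section 5, and construct the encoding in Section 6.

\section{Separability criterion with products of unitaries}

Until the end of Section 5 we assume $n\ge3$ and read indices modulo $n$. We write $\E$ for the average over $s$, and put
$$
\lan u,c\ran=\sum_su(s)c(s),\qquad \hat f(A)=\E[f\chi_A],\qquad \kappa=\kappa_n=2^{(n-2)/2}.
$$
The pairing is real on $\V_n$, and $\hat f(A)\in\ii^{|A|}\R$ for $f\in\V_n$. The local phases form a group which contains $-1$ and every $\ii s_j$. Multiplication by a local phase preserves $\|\cdot\|'$.

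Let $d(s)$ be the number of $j$ with $s_j\ne s_{j+1}$. This number is even, and we define the sign pattern
$$
\omega(s)=(-1)^{d(s)/2}.
$$
Index $2\times2$ matrices by $+,-$, let $E(\pm)=\frac12(I\pm\sigma_z)$, and put
$$
D(t)=\begin{pmatrix}e^{\ii t}&0\\0&e^{-\ii t}\end{pmatrix},\qquad
R(t)=\begin{pmatrix}\cos t&\sin t\\-\sin t&\cos t\end{pmatrix}.
$$
For $p=(\alpha,\gamma)\in\R^{2n}$, let $U_j=D(\alpha_j)R(\gamma_j)$ and define $w_p\in\V_n$ by
\begin{equation}\label{wp}
\begin{aligned}
w_p(s)&=\tfrac12\tr\big[E(s_1)U_1E(s_2)U_2\cdots E(s_n)U_n\big]\\
&=\tfrac12\,e_\alpha(s)\,\omega(s)\prod_{s_j=s_{j+1}}\cos\gamma_j\prod_{s_j\ne s_{j+1}}\sin\gamma_j .
\end{aligned}
\end{equation}
Since $\sum_\pm e^{\pm\ii t}E(\pm)=D(t)$, we have
\begin{equation}\label{Q}
\lan w_p,e_\theta\ran=\tfrac12\tr Q_p(\theta),\qquad
Q_p(\theta)=D(\theta_1)U_1\cdots D(\theta_n)U_n\in SU(2).
\end{equation}
Hence $\lan w_p,e_\theta\ran\le1$, with equality if and only if $Q_p(\theta)=I$. Bounding a trigonometric polynomial by a product of unitaries is the mechanism of the Golay-Rudin-Shapiro construction \cite{DJ,rudin}, and $\omega$ is a cyclic version of its signs. The point $p_0$ with $\alpha=0$ and all $\gamma_j=\pi/4$ will be special. We write $w_0=w_{p_0}$ and $Q=Q_{p_0}$, and note that
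\begin{equation}\label{w0}
w_0=2^{-1-n/2}\omega,\qquad \lan w_0,c\ran=\kappa\,\E[\omega c].
\end{equation}

Now we introduce two numbers determined by the anti-diagonal:
$$
B(c)=\max_p\lan w_p,c\ran,\qquad
\Lambda(c)=\sup\ \re\sum_{s:\,s_1=1}c(s)\lan\xi|P_2(s_2)\cdots P_n(s_n)|\eta\ran .
$$
The supremum runs over unit vectors $\xi,\eta$ in a Hilbert space and orthogonal projections with $P_j(+)+P_j(-)=I$. Multiplying $c$ by a local phase shifts $\alpha$, so it does not change $B(c)$.

The number $\Lambda(c)$ is the value of a semidefinite program, by the Gram matrix method used in \cite{GL} for completely bounded norms. For a string $y=(s_j,\dots,s_n)$, put $\eta_y=P_j(s_j)\cdots P_n(s_n)\eta$, and let $\eta_\emptyset=\eta$. Then
$$
\|\xi\|=\|\eta_\emptyset\|=1,\qquad \eta_y=\eta_{+y}+\eta_{-y},\qquad \eta_{+y}\perp\eta_{-y'}
$$
whenever $y$ and $y'$ have the same length, at most $n-2$. Conversely, vectors with these properties come from projections: let $P_j(+)$ project onto the span of the $\eta_{+y}$ with $y$ of length $n-j$. The constraints and the objective are linear in the Gram matrix of $\xi$ and the $2^{n-1}$ vectors $\eta_y$ with $y$ of length $n-1$.

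\begin{proposition}\label{nec}
For $c\in\V_n$ and $\alpha\in\R^n$, we have
$$
\kappa\,\E[\omega e_\alpha c]\le B(c)\le\Lambda(c)\le\|c\|'.
$$
In particular, every separable $n$-qubit state satisfies $\Delta_\varrho\ge\Lambda(c)$.
\end{proposition}

\begin{proof}
The first inequality is the choice $\gamma_j=\pi/4$. For the second, note that
$$
\lan w_p,c\ran=\re\sum_{s:\,s_1=1}c(s)\lan+|U_1E(s_2)U_2\cdots E(s_n)U_n|+\ran .
$$
With $V_j=U_1\cdots U_{j-1}$, take $P_j(\pm)=V_jE(\pm)V_j^*$, $\xi=|+\ran$ and $\eta=V_{n+1}|+\ran$. For the third, $\Lambda$ is sublinear, and $\Lambda(e_\theta)\le1$ because each $\sum_\pm e^{\pm\ii\theta_j}P_j(\pm)$ is unitary. The last assertion follows from (\ref{HHK}).
\end{proof}

\section{Separable {\sf X}-states from right-angled polygons}

In this section, we describe the local phases at which $w_0$ attains the value one. By a {\sl polygon} we mean a sequence $v=(v_1,\dots,v_n)$ of unit vectors in $\R^3$ with $v_j\perp v_{j+1}$ for all $j$. Let $\sigma(u)=u_1\sigma_x+u_2\sigma_y+u_3\sigma_z$, and define
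$$
f_v(s)=\tfrac12\tr\prod_{j=1}^n\big(I+s_j\sigma(v_j)\big),\qquad\text{so that}\qquad
\hat f_v(A)=\tfrac12\tr\prod_{j\in A}\sigma(v_j).
$$
The products are taken in increasing order. Up to a constant, the values of $f_v$ are Bargmann invariants \cite{bargmann}. Note that $\E f_v=1$.

\begin{lemma}\label{polygon}
The functions $f_v$ are exactly the functions $\kappa\,\omega e_\theta$ with $Q(\theta)=I$. If $f_v=\kappa\,\omega e_\theta$ and $v$ spans $\R^3$, then $Q:\R^n\to SU(2)$ is a submersion at $\theta$.
\end{lemma}

\begin{proof}
For unit vectors $v_j$, choose $W_j\in SU(2)$ with $\sigma(v_j)=W_j\sigma_zW_j^*$. Then
\begin{equation}\label{barg}
2^{-n}f_v(s)=\tfrac12\prod_j(W_j^*W_{j+1})_{s_j,s_{j+1}} .
\end{equation}
We have $v_j\perp v_{j+1}$ if and only if all entries of $W_j^*W_{j+1}$ have modulus $1/\sqrt2$. This holds if and only if $W_j^*W_{j+1}=D(\beta_j)R(\pi/4)D(\beta_j')$ for some $\beta_j,\beta'_j$. So for a polygon, (\ref{barg}) equals $w_0e_\theta$ with $\theta_j=\beta_j+\beta'_{j-1}$. Thus $f_v=\kappa\,\omega e_\theta$. Moreover $\lan w_0,e_\theta\ran=\E f_v=1$, and so $Q(\theta)=I$.

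Conversely, let $Q(\theta)=I$. Put $W_1=I$ and $W_{j+1}=W_jD(\theta_j)R(\pi/4)$, so that $W_{n+1}=W_1$. The vectors given by $\sigma(u_j)=W_j\sigma_zW_j^*$ form a polygon, and $f_u=\kappa\,\omega e_\theta$ by (\ref{barg}). We also have $\partial Q/\partial\theta_j=\ii\sigma(u_j)$ at $\theta$, so $Q$ is a submersion there if $u$ spans $\R^3$. Since $\hat f_v(\{j,k,l\})=\ii\det(v_j,v_k,v_l)$ for $j<k<l$, the spanning property depends only on $f_v$.
\end{proof}

Let $\F$ be the convex cone generated by all the $f_v$. If $f=\sum_l\lambda_lf_{v^l}$ with $\lambda_l\ge0$, then the lemma gives $\|\omega f\|'\le\kappa\sum_l\lambda_l=\kappa\,\E f$. Together with Proposition \ref{nec}, this yields
\begin{equation}\label{face}
\|e_\alpha\omega f\|'=\kappa\,\E f,\qquad f\in\F,\ \alpha\in\R^n .
\end{equation}

We proceed to show that $\F$ is large. Call the $2n$ sets $\{j\}$ and $\{j,j+1\}$ {\sl short}, and put
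$$
\W=\{f\in\V_n:\ \hat f(A)=0\text{ for every short }A\}.
$$
Then $\F\subset\W$ and $\dim\W=2^n-2n$. Put $m_A=1$ for all $A$, except that $m_A=2\sqrt3$ when $n=5=|A|$.

\begin{lemma}\label{color}
If $A$ is nonempty and not short, then there is a polygon $v$ with $|\hat f_v(A)|=1/m_A$.
\end{lemma}

\begin{proof}
Let $x,y,z$ be the coordinate vectors. The product of Pauli matrices along each of the words $xyz$, $xyxy$, $xx$, $xyxzx$ is a scalar of modulus one. We label the elements of $A$ in cyclic order as follows.

If $|A|\ge3$ and $|A|\ne5$, use a concatenation of copies of $xyz$ and $xyxy$. If $|A|=2$, use $xx$; the two elements are not adjacent. If $|A|=5<n$, use $xyxzx$, starting at an element of $A$ whose predecessor is not in $A$. In every case, adjacent vertices in $A$ get different letters. Label the other vertices one at a time, each with a letter not used by its two neighbors. This gives a polygon with $|\hat f_v(A)|=1$.

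For $|A|=n=5$, take
$$
v=\Big(x,\ y,\ \frac{x+z}{\sqrt2},\ \frac{x+y-z}{\sqrt3},\ \frac{y+z}{\sqrt2}\Big).
$$
Here $\sigma(v_4)$ anticommutes with $\sigma(v_3)$, we have $v_3\cdot v_5=\frac12$, and $v_3\times v_5$ is parallel to $v_4$. Hence $\sigma(v_3)\sigma(v_4)\sigma(v_5)$ is $-\frac12\sigma(v_4)$ plus a scalar. Since $\sigma_x\sigma_y=\ii\sigma_z$, we get $\hat f_v(A)=\ii/(2\sqrt3)$.
\end{proof}

\begin{theorem}\label{cone}
Suppose that $f\in\W$ satisfies
\begin{equation}\label{l1}
\sum_{A\ne\emptyset}m_A|\hat f(A)|\le\E f .
\end{equation}
Then $f\in\F$. An {\sf X}-state with the anti-diagonal $e_\alpha\omega f$ is separable if and only if $\Delta_\varrho\ge2^{(n-2)/2}\,\E f$.
\end{theorem}

\begin{proof}
If $v$ is a polygon and $\epsilon\in\{\pm1\}^n$, then $\epsilon v=(\epsilon_jv_j)_j$ is a polygon, and $\hat f_{\epsilon v}(A)=\chi_A(\epsilon)\hat f_v(A)$. So for $A\neq\emptyset$ we have
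$$
2^{-n}\sum_\epsilon\big(1\pm\chi_A(\epsilon)\big)f_{\epsilon v}=1\pm\hat f_v(A)\chi_A\in\F .
$$
By Lemma \ref{color}, $\F$ contains $1\pm\ii^{|A|}\chi_A/m_A$ for every nonempty $A$ which is not short. Therefore it also contains $1$. By (\ref{l1}), $f$ is a nonnegative combination of these functions. Now apply (\ref{face}) and (\ref{HHK}).
\end{proof}

In particular, the constant function $1$ is an interior point of $\F$ relative to $\W$.

\section{Triangulated phases}

Fix a triangulation $\T$. Removing ears one after another, we can order the triangles so that each has a vertex which lies in none of the earlier ones. Hence the $\chi_\tau$ with $\tau\in\T$ are independent uniform signs. For $\epsilon\in\{\pm1\}^\T$, put
$$
g_\epsilon=\prod_{\tau\in\T}(1+\ii\epsilon_\tau\chi_\tau)=\kappa\prod_{\tau\in\T}e^{\ii\pi\epsilon_\tau\chi_\tau/4}.
$$

\begin{lemma}\label{geps}
Each $g_\epsilon$ is of the form $\kappa\,\omega e_\beta$, and belongs to $\F$.
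\end{lemma}

\begin{proof}
For $\tau=\{j,k,l\}$, let $d_\tau(s)\in\{0,2\}$ count the sides of $\tau$ whose ends have different signs. Checking the four values of $s_j+s_k+s_l$, we find
$$
e^{\ii\pi\chi_\tau/4}=-(-1)^{d_\tau/2}\,e^{-\ii\pi(s_j+s_k+s_l)/4}.
$$
Each side of the $n$-gon lies in one triangle, and each diagonal of $\T$ lies in two. Therefore
$$
\prod_\tau(-1)^{d_\tau/2}=\omega\prod_{\text{diagonals }\{j,k\}}s_js_k ,
$$
and $s_js_k=-(\ii s_j)(\ii s_k)$ is a local phase. Changing $\epsilon_\tau$ from $1$ to $-1$ multiplies $g_\epsilon$ by the local phase $-\ii\chi_\tau$. This proves $g_\epsilon=\kappa\,\omega e_\beta$. By (\ref{w0}) and independence, $\lan w_0,e_\beta\ran=\E g_\epsilon=1$. So $g_\epsilon\in\F$ by Lemma \ref{polygon}.
\end{proof}

Suppose that $c$ is given by (\ref{tri}). Put $\delta_\tau=(\phi_\tau-\pi)/4\in[-\pi/4,\pi/4]$ and $\psi=\sum_\tau\delta_\tau\chi_\tau$. By the lemma,
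\begin{equation}\label{cpsi}
c=|c|\,e_{\alpha'}\,\omega\,e^{\ii\psi}
\end{equation}
for some $\alpha'$. Expanding $e^{\ii\psi}=\prod_\tau(\cos\delta_\tau+\ii\chi_\tau\sin\delta_\tau)$, we obtain
\begin{equation}\label{expand}
e^{\ii\psi}=\sum_\epsilon\Big(\prod_\tau\frac{\cos\delta_\tau+\epsilon_\tau\sin\delta_\tau}2\Big)g_\epsilon,\qquad
\kappa\,\E e^{\ii\psi}=\prod_\tau\sqrt2\cos\delta_\tau .
\end{equation}
The coefficients of the $g_\epsilon$ are nonnegative, and they are positive if $0<\phi_\tau<2\pi$ for all $\tau$. We also have $\sqrt2\cos\delta_\tau=\sqrt{1+\sin\phi_\tau/2}$.

\begin{theorem}\label{thm-main}
Let $\varrho$ be an $n$-qubit state whose anti-diagonal has the triangulated phases {\rm(\ref{tri})}.
\begin{enumerate}
\item[(i)] If $\varrho$ is an {\sf X}-state and $|c|$ is constant, then $\varrho$ is separable if and only if {\rm(\ref{main})} holds.
\item[(ii)] If $\varrho$ is separable and $\sum_\tau|\phi_\tau-\pi|\le2\pi$, then {\rm(\ref{main})} holds, whatever the magnitudes are. The condition on the phases is automatic for $n\le4$.
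\item[(iii)] If $0<\phi_\tau<2\pi$ for all $\tau$ and $\sum_\tau|\phi_\tau-\pi|>2\pi$, then some separable {\sf X}-state with the same phases violates {\rm(\ref{main})}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By (\ref{expand}), $e^{\ii\psi}\in\F$. So (\ref{face}) and (\ref{cpsi}) show that $\|c\|'$ is the right side of (\ref{main}).

(ii) The hypothesis gives $|\psi|\le\pi/2$ everywhere. By Proposition \ref{nec},
$$
\Delta_\varrho\ge\kappa\,\E[\,|c|e^{\ii\psi}]=\kappa\,\E[\,|c|\cos\psi\,]\ge r_\varrho\,\kappa\,\E\cos\psi ,
$$
and the last number is the right side of (\ref{main}).

(iii) Changing one $\chi_\tau$ at a time, we can move $\psi$ from $-\sum|\delta_\tau|$ to $\sum|\delta_\tau|>\pi/2$ in steps shorter than $\pi/2$. So the set $\{\cos\psi<0\}$ is nonempty. Let $h$ be its indicator function, and put $f_t=(1+th)e^{\ii\psi}$.

The elements of $\V_n$ which depend only on the $\chi_\tau$ have the basis $\{\prod_{\tau\in\mathcal S}\ii\chi_\tau:\mathcal S\subset\T\}$, and the $g_\epsilon$ form another basis. The coordinates of $f_0$ in the latter are positive. Hence $f_t\in\F$ for small $t>0$. For $c=e_{\alpha'}\omega f_t$, we have $|c|\ge1$ and
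$$
\|c\|'=\kappa\,\E e^{\ii\psi}+t\kappa\,\E[h\cos\psi]<\kappa\,\E e^{\ii\psi}.
$$
The {\sf X}-state with this anti-diagonal and the constant diagonal $\|c\|'$ is separable, and violates (\ref{main}).
\end{proof}

{\sl Example}: Take $a=1$ and $c=r\exp(\frac{\ii\phi}4\sum_\tau\chi_\tau)$ with $r\ge0$. Partial transposes only permute the anti-diagonal entries, so $X(a,c)$ is a PPT state if and only if $r\le1$. It is separable if and only if
$$
r\le(1+|\sin\phi/2|)^{-(n-2)/2}.
$$
Thus any fixed nonzero phase difference produces a gap between the two conditions which is exponential in $n$.

\section{Sufficient criterion on open sets}

The cone $\omega\F$ has codimension $2n$, and the family $w_p$ has $2n$ parameters. We show that the corresponding cones for $p$ near $p_0$ fill an open set.

\begin{theorem}\label{open}
Let $f$ be an interior point of $\F$ relative to $\W$, and let $\alpha\in\R^n$. Then $e_\alpha\omega f$ has a neighborhood $\mathcal U$ in $\V_n$ on which
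$$
B(c)=\Lambda(c)=\|c\|'.
$$
Hence an {\sf X}-state $\varrho=X(a,c)$ with $c\in\mathcal U$ is separable if and only if $\Delta_\varrho\ge\Lambda(c)$.
\end{theorem}

\begin{proof}
It suffices to show $\|c\|'\le B(c)$. Both sides are invariant under local phases, so we may assume $\alpha=0$. Put $c_0=\omega f$.

We first choose a good decomposition of $c_0$. Polygons which span $\R^3$ are dense among all polygons. Indeed, if $v$ lies in a plane, then $v_n=\pm v_2$, and a small rotation of $v_1$ about $v_2$ gives a spanning polygon. So the cone $\F'$ generated by spanning polygons has the same closure as $\F$, and hence the same interior relative to $\W$. Choose finitely many spanning polygons whose functions span $\W$. After subtracting a small positive multiple of the sum of these functions from $f$, we remain in $\F'$. By Lemma \ref{polygon}, we obtain
$$
c_0=\sum_{l=1}^L\lambda_le_{\theta_l},\qquad\lambda_l>0,
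$$
where the $e_{\theta_l}$ span $\omega\W$, we have $Q(\theta_l)=I$, and $Q$ is a submersion at every $\theta_l$.

Next, let $\W_p\subset\V_n$ be the annihilator of the $2n$ partial derivatives of $p\mapsto w_p$. By (\ref{wp}), these derivatives at $p_0$ are
$$
\frac{\partial w_p}{\partial\alpha_j}=\ii s_jw_0,\qquad \frac{\partial w_p}{\partial\gamma_j}=-s_js_{j+1}w_0 .
$$
They are linearly independent, and $\W_{p_0}=\omega\W$. Fix a closed ball $K$ around $p_0$ on which $p\mapsto w_p$ is injective and $\dim\W_p=2^n-2n$.

We claim that $p_0$ is the only maximizer of $\lan w_p,c_0\ran$ on $K$. We have $\lan w_p,c_0\ran\le\sum_l\lambda_l$, with equality at $p_0$. Suppose that equality holds at $p\in K$. Then every $\theta_l$ maximizes both $\lan w_p,e_\theta\ran$ and $\lan w_0,e_\theta\ran$, with the value one. So $w_p-w_0$ annihilates $e_{\theta_l}$ and the derivatives $\ii s_je_{\theta_l}$. Therefore it annihilates $\omega\W$ and every $\ii s_j\omega\W$. These spaces span $\V_n$, because a short set is obtained by adding an element to $\emptyset$ or by deleting an element from a three-element set. Thus $w_p=w_0$, and $p=p_0$.

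Now let $c\in\V_n$, and let $p=p(c)$ maximize $\lan w_p,c\ran$ on $K$. By the claim and compactness, $p\to p_0$ as $c\to c_0$. So for $c$ near $c_0$, the point $p$ is interior to $K$, and hence $c\in\W_p$.

By the implicit function theorem, there are continuous functions $\theta_l(p)$ near $p_0$ with $\theta_l(p_0)=\theta_l$ and $Q_p(\theta_l(p))=I$. The function $p'\mapsto\lan w_{p'},e_{\theta_l(p)}\ran$ has its maximum at $p'=p$ by (\ref{Q}), so $e_{\theta_l(p)}\in\W_p$. Consider the linear maps
$$
M_p:\R^L\to\W_p,\qquad M_p\mu=\sum_l\mu_le_{\theta_l(p)} .
$$
The map $M_{p_0}$ has rank $2^n-2n$. By continuity of singular values, $M_p$ is onto $\W_p$ for $p$ near $p_0$, and has a right inverse bounded independently of $p$. The vector $c-M_p\lambda$ lies in $\W_p$ and tends to zero as $c\to c_0$. Hence $c=M_p\mu$ for some $\mu$ tending to $\lambda$. For $c$ near $c_0$, all the $\mu_l$ are positive, and so
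$$
\|c\|'\le\sum_l\mu_l=\lan w_p,c\ran\le B(c).
$$
The last assertion follows from Proposition \ref{nec} and (\ref{HHK}).
\end{proof}

The theorem applies to every $f\in\W$ which satisfies (\ref{l1}) strictly. It also applies to every nonzero anti-diagonal (\ref{tri}) with a common magnitude and $0<\phi_\tau<2\pi$. Indeed, the average of the $g_\epsilon$ is $1$, so (\ref{expand}) expresses $e^{\ii\psi}$ as a positive multiple of the interior point $1$ plus an element of $\F$. Near such an anti-diagonal we have $\|c\|'>\max_s|c(s)|$, and so the PPT condition is not sufficient there.

\section{Arbitrary states}

In this section, $\varrho$ is a state of trace one on $\mathbb C^{d_1}\ot\cdots\ot\mathbb C^{d_q}$, with $d_j\ge2$. Its robustness ${\rm Rob}(\varrho)$ is the least $t\ge0$ such that $\varrho+t\varrho'$ is separable for some separable $\varrho'$ of trace one \cite{VT}. It vanishes exactly when $\varrho$ is separable.

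Let $H_d$ be the space of Hermitian $d\times d$ matrices with the trace norm. We write $\pt$ for the real projective tensor product, whose unit ball is the convex hull of the products of unit vectors. The norm of $\varrho$ in $H_{d_1}\pt\cdots\pt H_{d_q}$ is the least $\sum|\lambda_l|$ over all expansions $\varrho=\sum\lambda_l\pi_l$ into pure product states. Since $\sum\lambda_l=1$, this norm is $1+2\,{\rm Rob}(\varrho)$. This point of view is due to Rudolph \cite{rudolph}. We also note that $(\V_1,\|\cdot\|')$ is the Euclidean plane, and that $\V_k\pt\V_l=\V_{k+l}$.

For real normed spaces, write $V\prec V'$ if there are linear contractions $\iota:V\to V'$ and $\mu:V'\to V$ with $\mu\iota={\rm id}$. Then $\iota$ is an isometry. This relation is transitive and is preserved by $\pt$. Put $k(2)=4$, and $k(d)=8d-4$ for $d\ge3$.

\begin{lemma}\label{retract}
We have $H_d\prec\V_{k(d)}$.
\end{lemma}

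\begin{proof}
Let $L_D=\R\oplus\R^D$ with the norm $\max\{|t|,\|y\|_2\}$. Its unit ball is the convex hull of the points $\pm(1,y)$ with $\|y\|_2=1$. The Pauli expansion identifies $H_2$ with $L_3$, and the real symmetric $2\times2$ matrices with $L_2$. Since $\V_2$ is the space of all real $2\times2$ matrices with the trace norm, symmetrization gives $L_2\prec\V_2$.

Next we show $L_{D+1}\prec L_2\pt L_D$. For $t,x\in\R$ and $y\in\R^D$, define
$$
\begin{aligned}
\iota(t,x,y)&=(t,x,0)\ot(1,0)+(0,0,1)\ot(0,y),\\
\mu\big((t,x_1,x_2)\ot(t',y)\big)&=(tt',\,x_1t',\,x_2y).
\end{aligned}
$$
Then $\mu$ is a contraction and $\mu\iota={\rm id}$. The map $\iota$ is a contraction, because
$$
\iota(1,\cos\beta,\,y\sin\beta)=\tfrac12\sum_\pm(1,\cos\beta,\pm\sin\beta)\ot(1,\pm y).
$$
By induction, $L_D\prec\V_{2D-2}$ for $D\ge2$. In particular, $H_2\prec\V_4$.

For general $d$, regard $\mathbb C^d$ as the Euclidean space $\R^{2d}$. Then $\R^{2d}\prec L_{2d}\prec\V_{4d-2}$. Identify $\R^{2d}\ot\R^{2d}$ with the real linear operators on $\mathbb C^d$, and define
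$$
\iota(h)=\tfrac12h,\qquad \mu(x\ot y)=\tfrac12(xy^*+yx^*).
$$
Then $\iota(\xi\xi^*)=\frac12(\xi\ot\xi+\ii\xi\ot\ii\xi)$. So both maps are contractions and $\mu\iota={\rm id}$. Hence $H_d\prec\R^{2d}\pt\R^{2d}\prec\V_{8d-4}$.
\end{proof}

The next lemma is an additivity property of a kind familiar for nuclear norms of tensors; compare \cite{derksen}.

\begin{lemma}\label{sum}
Let $c_1,c_2\in\V_m$ and $k\ge2$. The function $c_1(s)+c_2(s)(\ii t_1)\cdots(\ii t_k)$ in $\V_{m+k}$ has the norm $\|c_1\|'+\|c_2\|'$.
\end{lemma}

\begin{proof}
The upper bound is the triangle inequality. By duality, take $u_1,u_2\in\V_m$ with $|\lan u_j,e_\theta\ran|\le1$ for all $\theta$ and $\lan u_j,c_j\ran=\|c_j\|'$. Put
$$
u(s,t)=2^{-k}\big(u_1(s)+u_2(s)(-\ii t_1)\cdots(-\ii t_k)\big).
$$
Its pairing with the given function is $\|c_1\|'+\|c_2\|'$. Since $k\ge2$, we also have
$$
\lan u,e_{(\theta,\beta)}\ran=\lan u_1,e_\theta\ran\prod_j\cos\beta_j+\lan u_2,e_\theta\ran\prod_j\sin\beta_j\le1 .\qedhere
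$$
\end{proof}

\begin{theorem}\label{encode}
Let $N=\sum_jk(d_j)$. From every state $\varrho$ on $\mathbb C^{d_1}\ot\cdots\ot\mathbb C^{d_q}$ one can explicitly construct an {\sf X}-state $\tilde\varrho$ of $2N+7$ qubits with the following properties:
\begin{enumerate}
\item[(i)] its diagonal is a constant $a>1$ and its anti-diagonal entries have modulus one, so that it is PPT;
\item[(ii)] its anti-diagonal $\tilde c$ satisfies $\|\tilde c\|'=a+2\varepsilon\,{\rm Rob}(\varrho)$ for an explicit $\varepsilon>0$.
\end{enumerate}
In particular, $\tilde\varrho$ is separable if and only if $\varrho$ is separable.
\end{theorem}

\begin{proof}
The tensor product of the isometries from Lemma \ref{retract} sends $\varrho$ to some $c\in\V_N$ with $\|c\|'=1+2\,{\rm Rob}(\varrho)$. We make it real by putting
$$
b(s,t_1,t_2)=\re\big[c(s)e^{\ii\pi(t_1+t_2)/4}\big].
$$
Up to a local phase, $b$ equals $\frac12\big(c+\bar c\,(\ii t_1)(\ii t_2)\big)$. Conjugation preserves the norm, so $\|b\|'=\|c\|'$ by Lemma \ref{sum}.

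Put $m=2N+4$. Regard $b$ as an element of $\V_m$ which depends only on the odd-numbered variables; this does not change its norm. Define
$$
\varepsilon=\frac{2^{-1-m/4}}{\max|b|},\qquad f=\sqrt{1-\varepsilon^2b^2}.
$$
The function $f$ is real and even, so $\hat f(\{j\})=0$. Every set $\{j,j+1\}$ contains an even-numbered variable, so $\hat f(\{j,j+1\})=0$. Thus $f$ lies in the space $\W$ for $m$ qubits. Since $0\le1-f\le2^{-2-m/2}$, the Cauchy-Schwarz inequality and Parseval's identity give
$$
\sum_{A\ne\emptyset}|\hat f(A)|\le2^{m/2}\big(\E(1-f)^2\big)^{1/2}\le\tfrac14\le\E f .
$$
As $m\ne5$, Theorem \ref{cone} and (\ref{face}) yield $\|\omega f\|'=\kappa_m\E f$.

With three further variables $t_1,t_2,t_3$, define
$$
\tilde c=\omega f+\varepsilon b\,(\ii t_1)(\ii t_2)(\ii t_3),\qquad a=\kappa_m\E f+\varepsilon .
$$
The first term of $\tilde c$ is real and the second is imaginary, so $|\tilde c|=1$. We also have $a\ge\frac34\kappa_m>1$. This proves (i). By Lemma \ref{sum},
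$$
\|\tilde c\|'=\kappa_m\E f+\varepsilon\big(1+2\,{\rm Rob}(\varrho)\big),
$$
which is (ii). Since $\Delta_{\tilde\varrho}=a$, the last assertion follows from (\ref{HHK}).
\end{proof}

\section{Conclusion}

The phase criterion of Han and Kye is the one-triangle case of the inequality
$$
\Delta_\varrho\ge r_\varrho\prod_{\tau\in\T}\sqrt{1+|\sin\phi_\tau/2|},
$$
which characterizes separability of $n$-qubit {\sf X}-states with triangulated phases and a common magnitude. Around these states, with $0<\phi_\tau<2\pi$, the semidefinite criterion $\Delta_\varrho\ge\Lambda(c)$ is necessary and sufficient for arbitrary small changes of magnitudes and phases. This answers their question on calculable characterizations on an open set of anti-diagonals, for every number of qubits.

We have not answered that question for all {\sf X}-states. Theorem \ref{encode} shows what a full answer would involve. Even for scalar diagonals and a common anti-diagonal magnitude, it would decide separability of every multipartite state. Our proof of Theorem \ref{open} gives no explicit radius for the neighborhoods, and it remains to describe the whole set on which $\Lambda(c)=\|c\|'$.

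\end{document}
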